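\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{restatedtheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\Po}{\ensuremath{\mathbf{P}}}
\newcommand{\BPP}{\ensuremath{\mathbf{BPP}}}
\newcommand{\APX}{\ensuremath{\mathbf{APX}}}
\newcommand{\bez}{\mathrm{B\acute ez}}
\newcommand{\bI}{\boldsymbol{I}}

\begin{document}
\title{A Short Proof that Minimal Multi-Homogeneous B\'ezout Numbers
are Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each way of grouping the variables of a polynomial system gives a bound on
its number of isolated roots, called a multi-homogeneous B\'ezout number.
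Malajovich and Meer proved that it is \NP-hard to approximate the least of
these bounds within any fixed factor.

We give a short proof of their theorem, by a direct reduction from
three-dimensional matching. The B\'ezout number is estimated one group of
variables at a time, using the inequality between the arithmetic and
geometric means.

The same proof applies to randomized algorithms. It also allows the fixed
factor to be replaced by $2^{n^{1-\delta}}$, where $n$ is the number of
variables and $\delta>0$ is arbitrary.
\end{abstract}

\section{Introduction}

A multi-homogeneous B\'ezout number is a root count attached to a
polynomial system and to a partition of its variables. It is also the
number of paths followed by the corresponding homotopy
method~\cite{MS,LI}, so a good partition saves work.

The saving can be large. Take $n$ equations in $z_1,\dots,z_n$, each of
degree one in every variable and each containing the monomial
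$z_1\cdots z_n$. With all variables in one group, the count is the
classical B\'ezout number $n^n$. With every variable in a group of its own,
it is $n!$.

\medskip
This leads to the following question. {\em Given a finite set
$A\subset\mathbb N^n$, how small can the multi-homogeneous B\'ezout number
of the system
\begin{equation}\label{eq:system}
f_i(z)=\sum_{\alpha\in A} f_{i\alpha}\,
z_1^{\alpha_1}\cdots z_n^{\alpha_n}=0,
\qquad i=1,\dots,n,\qquad f_{i\alpha}\in\mathbb C\setminus\{0\},
\end{equation}
be made by a choice of partition?} Malajovich and Meer~\cite{MM} showed
that even a rough answer is hard to obtain. Their two theorems, stated
formally in section~\ref{sec:background}, are as follows.

\begin{theorem}[Malajovich and Meer]\label{th:A}
If $\Po\ne\NP$, then for no constant $C>1$ can the minimal
multi-homogeneous B\'ezout number of \eqref{eq:system} be approximated
within a factor $C$ in polynomial time.
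\end{theorem}

\begin{theorem}[Malajovich and Meer]\label{th:B}
If $\NP\not\subseteq\BPP$, the same is true of randomized algorithms with
bounded probability of error.
\end{theorem}

The purpose of this note is to prove both theorems more simply. We arrange
for the best partition to have many groups of size three, where the
original proof has three large groups. The B\'ezout number is $n!$ times a
product with one factor for each group. In our instances, certain prescribed
triples have the smallest factor per variable, and all other groups are
worse by a fixed ratio. These losses multiply, and this produces the gap.

The only outside facts needed are the \NP-completeness of three-dimensional
matching and the inequality of the means. The argument gives a stronger
statement as well.

\begin{theorem}\label{th:C}
For each fixed $\delta>0$, Theorems~\ref{th:A} and~\ref{th:B} hold with
$2^{n^{1-\delta}}$ in place of $C$.
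\end{theorem}

\section{Background and Statement of Main Results}\label{sec:background}

\subsection{B\'ezout numbers}

Let $A\subset\mathbb N^n$ be the common support of the
equations~\eqref{eq:system}. Their degree in a non-empty group of variables
$I\subseteq\{1,\dots,n\}$ is
\[
d(I)=\max_{\alpha\in A}\ \sum_{v\in I}\alpha_v .
\]
All the supports built below contain $0$ and involve every variable, so
the system is not homogeneous in any group. For a partition
$\bI=(I_1,\dots,I_k)$ of the variables into non-empty groups, the
multi-homogeneous B\'ezout number is then the coefficient of
$\prod_j\zeta_j^{\#I_j}$ in $\bigl(\sum_j d(I_j)\zeta_j\bigr)^n$;
see~\cite{MS,MM}. By the multinomial theorem it equals
\begin{equation}\label{eq:bez}
\bez(A;\bI)=n!\,\prod_{j=1}^k w(I_j),
\qquad\text{where}\qquad
w(I)=\frac{d(I)^{\#I}}{(\#I)!}\, .
\end{equation}

As in~\cite{MM}, the model is the Turing machine, and $A$ is given as a
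list of vectors written in binary.

\begin{problem}[Approximation within a fixed factor $C>1$]\label{prob:approx}
On input $n$ and $A$, output a number $B$ with
\[
B/C<\min_{\bI}\bez(A;\bI)<BC ,
\]
the minimum being taken over all partitions of $\{1,\dots,n\}$.
\end{problem}

\begin{restatedtheorem}[restated]
For every $C>1$, Problem~\ref{prob:approx} is \NP-hard.
\end{restatedtheorem}

Hardness of the exact minimum follows. So does hardness for systems whose
equations may have different supports, since these
include~\eqref{eq:system}.

\subsection{Earlier work}

Li and Bai~\cite{LB} proposed a local search for good partitions, and
conjectured that finding the minimum is \NP-hard. Malajovich and Meer
settled this with Theorem~\ref{th:A}. We know of no proof other than
theirs, which we describe from the arXiv version of~\cite{MM}.

They reduce from 3-colorability of a graph $G$, taking as monomials the
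cliques of size at most three in $G\times K_3$. A gap of $4/3$ comes from
an inequality between multinomial coefficients (their Proposition~1). Its
proof uses Stirling's formula, a case distinction on the number of groups,
a calculus estimate and two numerical tables. They widen the gap by passing
to the Cartesian power $A^l$, whose optimal partitions have to be determined
(their Proposition~2). As $A^l$ has $(\#A)^l$ elements, $l$ must stay
bounded.

We owe to that paper the general plan of creating a gap and widening it by
repetition. We also borrow two devices from it: a constant monomial to rule
out homogeneous groups, and a pigeonhole bound for the degree of a large
group (their Lemma~3). The reduction and the estimate below are different,
and neither of their propositions is needed. Repetition is done by taking
disjoint copies of the combinatorial instance, a standard device in hardness
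of approximation. Three-dimensional matching has also been used by
Bassik~\cite{BASSIK}, with an unrelated construction, for the problem of
selecting a square subsystem of an overdetermined system.

\subsection{Probabilistic algorithms and approximation classes}

The class \BPP\ consists of the decision problems that a polynomial time
randomized algorithm solves with error probability at most some constant
$\epsilon<1/2$ on every input.

\begin{restatedtheorem}[restated]
Let $C>1$ and $\epsilon<1/2$. If a polynomial time randomized algorithm
solves Problem~\ref{prob:approx} with probability at least $1-\epsilon$ on
every input, then $\NP\subseteq\BPP$.
\end{restatedtheorem}

Membership in the class \APX\ (see~\cite{AUSIELLO}) would mean that a
partition within a constant factor of the optimum can be found in
polynomial time. Evaluating its B\'ezout number would solve
Problem~\ref{prob:approx} for some $C$. Hence Theorem~\ref{th:A} has the
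following consequence, also noted in~\cite{MM}.

\begin{corollary}
If $\Po\neq\NP$, the minimization of $\bez(A;\bI)$ is not in \APX.
\end{corollary}

\section{Proof of the Main Theorems}

\subsection{From matchings to systems of equations}

Let $X,Y,Z$ be disjoint sets of size $q\ge1$. A {\em transversal} is a set
consisting of one element from each of them. A {\em matching} is a family of
pairwise disjoint transversals, and it is {\em perfect} if it has $q$
members.

\begin{problem}[Three-dimensional matching]\label{prob:3dm}
Given $X,Y,Z$ and a set $T$ of transversals, decide whether $T$ contains a
perfect matching.
\end{problem}

This problem is \NP-complete~\cite{KARP}; see also~\cite[SP1]{GJ}. We write
$\mu(T)$ for the largest size of a matching contained in $T$.

Identify $X\cup Y\cup Z$ with $\{1,\dots,n\}$, where $n=3q$, and let
$e_S\in\{0,1\}^n$ be the indicator vector of a set $S$. To the instance $T$
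we attach the support
\[
A(T)=\{0,\ 2e_X,\ 2e_Y,\ 2e_Z\}\ \cup\
\{e_S : S\text{ is a transversal and } S\notin T\}.
\]
It has at most $q^3+4$ elements and can be listed in polynomial time.

For example, let $X=\{1,2\}$, $Y=\{3,4\}$, $Z=\{5,6\}$, and let $T$ contain
all transversals but $\{1,3,5\}$ and $\{2,4,5\}$. Then $A(T)$ is the support
of
\[
1+z_1^2z_2^2+z_3^2z_4^2+z_5^2z_6^2+z_1z_3z_5+z_2z_4z_5 .
\]

\begin{lemma}\label{lem:deg}
For the support $A(T)$ and a non-empty group $I$:
\begin{itemize}
\item[(a)] $d(I)\ge 2\max\{\#(I\cap X),\ \#(I\cap Y),\ \#(I\cap Z)\}$;
\item[(b)] if $I\in T$, then $d(I)=2$;
\item[(c)] if $I$ is a transversal not in $T$, then $d(I)\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
The vectors $2e_X,2e_Y,2e_Z$ give (a), and the vector $e_I$ gives (c). A
member of $T$ meets each of $X,Y,Z$ in one element, and meets any other
transversal in at most two. This gives (b).
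\end{proof}

\subsection{The gap}

Per variable, the members of $T$ are the cheapest groups in
formula~\eqref{eq:bez}.

\begin{proposition}\label{prop:group}
For the support $A(T)$ and a non-empty group $I$,
\[
w(I)=\frac43\quad\text{if } I\in T,
\qquad\qquad
w(I)\ge\Bigl(\frac87\Bigr)^{\#I}\quad\text{if } I\notin T .
\]
\end{proposition}

The proof takes a few lines and is given in section~\ref{sec:group}. Put
\[
N_q=(3q)!\,\Bigl(\frac43\Bigr)^{q},
\qquad\qquad
\gamma=\frac{(8/7)^3}{4/3}=\frac{384}{343}>\frac{10}{9}.
\]

\begin{lemma}\label{lem:gap}
We have
\[
\min_{\bI}\bez(A(T);\bI)\ \ge\ \gamma^{\,q-\mu(T)}\,N_q ,
\]
with equality if $T$ contains a perfect matching.
\end{lemma}

\begin{proof}
Suppose that exactly $t$ groups of $\bI$ belong to $T$. They are disjoint,
so $t\le\mu(T)$. The other groups contain $3(q-t)$ variables in all. By
\eqref{eq:bez} and Proposition~\ref{prop:group},
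\[
\bez(A(T);\bI)\ \ge\ (3q)!\,\Bigl(\frac43\Bigr)^{t}
\Bigl(\frac87\Bigr)^{3(q-t)}
=\gamma^{\,q-t}N_q\ \ge\ \gamma^{\,q-\mu(T)}N_q .
\]
A perfect matching in $T$ is itself a partition of the variables, and its
B\'ezout number is $N_q$.
\end{proof}

\subsection{Widening the gap}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Fix an integer $c\ge1$ with $C\le2^c$, and put $l=18c$. Since
$\gamma^9>(1+\frac19)^9\ge2$, we have $\gamma^l\ge4^c$.

Given an instance $T$ of Problem~\ref{prob:3dm}, let $T'$ be the union of
$l$ disjoint copies of it. The three classes of $T'$ have size $lq$, and
$\mu(T')=l\mu(T)$. Run an algorithm for Problem~\ref{prob:approx} on
$A(T')$, and call its output $B$. We apply Lemma~\ref{lem:gap} to $T'$.
\begin{itemize}
\item If $\mu(T)=q$, the minimal B\'ezout number is $N_{lq}$. Hence
$B<2^cN_{lq}$.
\item If $\mu(T)<q$, then $lq-\mu(T')\ge l$, so the minimal B\'ezout number
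is at least $4^cN_{lq}$. Hence $B>2^cN_{lq}$.
\end{itemize}
Comparing $B$ with $2^cN_{lq}$ therefore decides whether $T$ contains a
perfect matching. Both $A(T')$ and $2^cN_{lq}$ can be computed in time
polynomial in $q$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
The reduction above is deterministic and calls the approximation algorithm
once. If that call fails with probability at most $\epsilon$, so does the
decision. This places the \NP-complete Problem~\ref{prob:3dm} in \BPP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Fix an integer $r\ge1/\delta$ and use the same reduction with
$c=(54q)^{r-1}$, which is polynomial in $q$. The support $A(T')$ has
$n=3lq=(54q)^r$ variables. Thus $n^{1-\delta}\le n^{1-1/r}=c$, and the
approximation factor is at most $2^c$, as required.
\end{proof}

The next two remarks are not needed for the theorems.

\begin{remark}
Petrank~\cite{PETRANK} deduced from the PCP theorem that, for some $\eta>0$,
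it is \NP-hard to distinguish $\mu(T)=q$ from $\mu(T)\le(1-\eta)q$. Together
with Lemma~\ref{lem:gap}, this shows that approximation within the
exponential factor $\gamma^{\eta n/6}$ is still \NP-hard.
\end{remark}

\begin{remark}
The hard supports of~\cite{MM} lie in $\{0,1\}^n$, and ours can be made to
do so too. Problem~\ref{prob:3dm} remains \NP-complete when $T$ is the set
of triangles of a given tripartite graph with classes $X,Y,Z$; see, for
instance,~\cite[Appendix~A]{KLS}. In that case let $A'$ consist of
$0,e_X,e_Y,e_Z$ and the vectors $e_{\{u,v\}}$ for non-adjacent $u,v$ in
different classes. The dilated support $2A'$ satisfies (a), (b) and (c) of
Lemma~\ref{lem:deg}, which are the only facts about degrees that we use.
Since $\bez(2A';\bI)=2^n\bez(A';\bI)$, the same gap holds for $A'$.
\end{remark}

\section{Proof of Proposition~\ref{prop:group}}\label{sec:group}

\begin{proof}
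If $I\in T$, Lemma~\ref{lem:deg}(b) gives $w(I)=2^3/3!=4/3$.

Now let $I\notin T$, and write $a=\#I$ and $d=d(I)$. The inequality of the
means, applied to $1,2,\dots,a$, gives $a!\le\bigl(\frac{a+1}{2}\bigr)^a$.
Therefore
\[
w(I)\ \ge\ \Bigl(\frac{2d}{a+1}\Bigr)^{a},
\]
and it suffices to show that $2d/(a+1)\ge8/7$. Let $m$ be the largest of
$\#(I\cap X)$, $\#(I\cap Y)$ and $\#(I\cap Z)$. Then $a\le3m$, and
$d\ge2m$ by Lemma~\ref{lem:deg}(a).

\medskip\noindent
{\bf Case 1:} $m\ge2$. Then $2d/(a+1)\ge 4m/(3m+1)\ge8/7$.

\medskip\noindent
{\bf Case 2:} $m=1$ and $a\le2$. Then $2d/(a+1)\ge4/3$.

\medskip\noindent
{\bf Case 3:} $m=1$ and $a=3$. Then $I$ is a transversal not in $T$, so
$d\ge3$ by Lemma~\ref{lem:deg}(c), and $2d/(a+1)\ge3/2$.
\end{proof}

\end{document}
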